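# Single-Peakedness and Minimum Cuts: An Elementary Algorithm for Multi-Winner Elections

Claude

*Autonomous unpublished manuscript*

## Abstract

Peters (2018) proved that every OWA-based multi-winner rule with non-increasing weights can be computed in polynomial time on single-peaked profiles. This covers Proportional Approval Voting (PAV) and the Chamberlin–Courant rule. His proof relaxes an integer program and uses total unimodularity to show that the relaxation is exact. We give a short proof without linear programming. We write down a network whose cuts of finite capacity are the committees, and in which the capacity of a cut is a constant minus the score of its committee. The theorem is obtained in full: votes may contain ties, and the axis need not be given. The only outside result we use is that a minimum cut can be found in polynomial time.

## 1 Introduction

Many rules for electing a committee of $k$ candidates assign a score to each committee and select one with the highest score. Under the *OWA-based rules* of Skowron, Faliszewski, and Lang (2016), a voter sorts the committee members from best to worst and takes a weighted sum of their values to her. Chamberlin–Courant counts only her favourite member, while PAV uses the weights $1,\frac12,\frac13,\dots$ on approval ballots. Finding a winner is NP-hard for both (Aziz et al. 2015; Skowron et al. 2016).

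The picture changes when preferences are *single-peaked*. Betzler, Slinko, and Uhlmann (2013) solved Chamberlin–Courant on this domain by dynamic programming. Elkind and Lackner (2015) conjectured that PAV stays hard, but Peters (2018) gave a polynomial-time algorithm for all OWA-based rules with non-increasing weights. His approach has since been carried over to circles (Peters and Lackner 2020), to voter-specific weights (Sornat, Vassilevska Williams, and Xu 2022), and to voter intervals (Manurangsi and Sornat 2026; Avramidis et al. 2026). All of these works solve linear programs, and we know of no earlier proof of the theorem that avoids doing so.

The argument of Peters rests on three general theorems. Matrices with consecutive ones are totally unimodular, totally unimodular systems have integral vertices, and an optimal vertex of a linear program can be found in polynomial time. The last of these calls for the ellipsoid method or an interior-point method.

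In this paper, we show that none of the three is needed. We describe a committee by the numbers $z_c$ of its members among the first $c$ candidates on the axis. The score that the committee loses is then a sum of penalties of the form $\max\{0,\,t-(z_b-z_a)\}$, and each penalty counts the arcs of a certain bundle that cross a cut. So a minimum cut is an optimal committee. Since nothing is relaxed, there is no integrality to prove. Unlike Peters's programs, which remain correct on arbitrary profiles, our network needs an axis. We therefore include a short proof that one can be found.

The ingredients have earlier sources. Splitting a score along the top-initial segments of a vote is taken from Peters (2018). Prefix sums are a classical way to handle interval constraints (see Bartholdi, Orlin, and Ratliff 1980). The network of Proposition 2 is a special case of the layered networks of Ishikawa (2003) and Ahuja, Hochbaum, and Orlin (2004). Our contribution is the reduction of committee elections to this network. We prove each ingredient from scratch.

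## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. There are $n$ voters, a set $C$ of $m$ candidates, and a committee size $k\in[m]$. A *committee* is a $k$-element subset of $C$. All weights are rational and may be part of the input.

**Minimum Cuts.** A *network* is a directed graph with a source $\sigma$, a sink $\tau$, and non-negative arc capacities. Parallel arcs and infinite capacities are allowed. A *cut* is a vertex set containing $\sigma$ but not $\tau$. Its *capacity* is the total capacity of the arcs leaving it. Augmenting along shortest paths gives the following textbook result.

**Theorem 1** (Edmonds and Karp 1972)**.** *If a network has a cut of finite capacity, then a cut of minimum capacity can be found in polynomial time.*

We will use cuts to optimise over vectors $z=(z_0,\dots,z_m)$ with entries in $\{0,\dots,k\}$. A *demand* is an inequality $z_b-z_a\ge d$, where $d$ is an integer with $|d|\le k$, together with a *price* $\lambda\in[0,\infty]$. The price is paid for each unit of shortfall, so the demand costs
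$$\lambda\cdot\bigl(d-(z_b-z_a)\bigr)^+,$$
where $\infty\cdot0=0$. Given a list of demands, the *cost* of $z$ is the sum of these amounts.

**Proposition 2.** *If some vector has finite cost, then a cheapest vector can be found in time polynomial in $m$, $k$, and the size of the list.*

*Proof.* Take a vertex $v_{a,j}$ for each $a\in\{0,\dots,m\}$ and $j\in[k]$. It stands for the statement "$z_a\ge j$". Accordingly, let $v_{a,j}$ denote $\sigma$ when $j\le0$, and $\tau$ when $j>k$. Add arcs $v_{a,j+1}\to v_{a,j}$ of infinite capacity for $1\le j<k$. The cuts left by none of these arcs are exactly the sets
$$X_z=\{v_{a,j}: j\le z_a\},$$
one for each vector $z$.

For each demand $z_b-z_a\ge d$ with price $\lambda$, add the arcs
$$v_{a,j}\to v_{b,j+d}\qquad\text{for } -d<j\le k,$$
each of capacity $\lambda$. Such an arc leaves $X_z$ if and only if $z_b-d<j\le z_a$. Exactly $(d-(z_b-z_a))^+$ integers $j$ satisfy this, and all of them lie in the range $-d<j\le k$. Hence the capacity of $X_z$ equals the cost of $z$. Each demand adds at most $2k$ arcs, so Theorem 1 completes the proof. ∎

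**Single-Peaked Preferences.** Each voter $i$ has a weak order over $C$. We write $\operatorname{rank}_i(c)=r$ if $c$ lies in her $r$-th best indifference class. Her *top-initial segments* are the sets
$$T_{i,r}=\{c\in C:\operatorname{rank}_i(c)\le r\}.$$
An *axis* for a family of subsets of $C$ is a linear order of $C$ in which every set of the family is an interval. A profile is *single-peaked* if the family of all top-initial segments has an axis. For approval ballots, this means that the approval sets have an axis.

The next fact is classical (Fulkerson and Gross 1965), and readers who know it may skip the proof. The proof combines the constraints on pairs used by McConnell (2004) with the pivoting in tournaments used by McConnell and de Montgolfier (2005).

**Proposition 3.** *If a family of subsets of $C$ has an axis, then one can be found in polynomial time.*

*Proof.* We first orient every pair of candidates so that, for each set $T$ of the family,
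$$a\to c\iff b\to c\qquad\text{whenever } a,b\in T \text{ and } c\notin T. \tag{1}$$
To do so, orient an undecided pair arbitrarily, follow all consequences of (1), and repeat. An axis and its reverse both satisfy (1). The pairs decided in a round therefore all agree with one of these two orders, and no conflict arises.

The orientation may have cycles, but we run quicksort on it anyway. Choose a pivot $p$, place the candidates $c$ with $c\to p$ on its left and the others on its right, and recurse on both sides. In any contiguous block of the output, the first member to become a pivot is compared with all the other members.

Suppose that some $T$ is not an interval of the output. Then there is a block $a,c_1,\dots,c_q,b$ with $q\ge1$ in which only $a$ and $b$ belong to $T$. Neighbours have been compared, so $a\to c_1$ and $c_q\to b$. The first pivot of the block is $a$, or $b$, or some $c_j$. These cases give $a\to c_q\to b$, or $a\to c_1\to b$, or $a\to c_j\to b$, respectively. Each contradicts (1). ∎

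## 3 Proportional Approval Voting

We begin with approval ballots, and allow voters to be weighted. Voter $i$ has an approval set $A_i$ and a weight $\mu_i\ge0$. Given $\alpha_1\ge\dots\ge\alpha_k$, the rule $\boldsymbol\alpha$-PAV selects a committee $W$ maximising $\sum_i\mu_i(\alpha_1+\dots+\alpha_{|W\cap A_i|})$. Equivalently, it minimises the *loss*
$$\sum_{i}\mu_i\sum_{\ell=|W\cap A_i|+1}^{k}\alpha_\ell. \tag{2}$$
PAV itself has $\alpha_\ell=1/\ell$.

Put $\alpha_{k+1}=0$ and $\alpha'_t=\alpha_t-\alpha_{t+1}$ for $t\in[k]$. For $0\le q\le k$, we have
$$\sum_{\ell=q+1}^{k}\alpha_\ell=\sum_{\ell=q+1}^{k}\ \sum_{t=\ell}^{k}\alpha'_t=\sum_{t=1}^{k}\alpha'_t\,(t-q)^+. \tag{3}$$
In words, for every $t$ a voter asks for $t$ approved members, and charges $\alpha'_t$ for each one that is missing.

As an example, take PAV with $k=2$, so that $\alpha'_1=\alpha'_2=\frac12$. Let the candidates be $1,2,3,4$, and write $z_c=|W\cap[c]|$. A voter of weight 1 who approves $\{2,3\}$ makes two demands. Proposition 2 turns them into the following arcs, each of capacity $\frac12$:
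$$\begin{aligned}
z_3-z_1\ge1:&\qquad \sigma\to v_{3,1},\quad v_{1,1}\to v_{3,2},\quad v_{1,2}\to\tau;\\
z_3-z_1\ge2:&\qquad \sigma\to v_{3,1},\quad \sigma\to v_{3,2},\quad v_{1,1}\to\tau,\quad v_{1,2}\to\tau.
\end{aligned}$$
The committees $\{2,3\}$, $\{1,2\}$, and $\{1,4\}$ have $(z_1,z_3)=(0,2)$, $(1,2)$, and $(1,1)$. Their cuts are left by zero, one, and three of these arcs, matching the voter's losses of $0$, $\frac12$, and $\frac32$.

**Theorem 4.** *For non-increasing $\boldsymbol\alpha$, an optimal $\boldsymbol\alpha$-PAV committee for a weighted single-peaked approval profile can be found in polynomial time.*

*Proof.* By Proposition 3, we may number the candidates $1,\dots,m$ along an axis. Encode a committee $W$ by the vector with $z_c=|W\cap[c]|$ for $0\le c\le m$. A vector in $\{0,\dots,k\}^{m+1}$ encodes a committee if and only if
$$z_m-z_0\ge k,\qquad z_c-z_{c-1}\ge0,\qquad z_{c-1}-z_c\ge-1\qquad(c\in[m]),$$
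and that committee is $\{c:z_c>z_{c-1}\}$. Make these inequalities demands of infinite price.

If $A_i=\{a+1,\dots,b\}$, then $|W\cap A_i|=z_b-z_a$. For each voter $i$ and each $t\in[k]$, add the demand
$$z_b-z_a\ge t\qquad\text{at price }\mu_i\alpha'_t.$$
If $\alpha_k\ge0$, all these prices are non-negative. The vectors of finite cost are then exactly the committees, and by (3) the cost of a committee is its loss (2). So Proposition 2 finds an optimal committee.

If $\alpha_k<0$, only the prices with $t=k$ can be negative. For a committee, the corresponding term of the loss equals $\mu_i\alpha_kk+\mu_i|\alpha_k|(z_b-z_a)$. We drop the constant and use the demand $z_a-z_b\ge0$ at price $\mu_i|\alpha_k|$ instead. ∎

## 4 OWA-based Rules

We now turn to arbitrary weak orders. An OWA-based rule is specified by a scoring vector $w_1\ge\dots\ge w_m$ and an OWA vector $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)$. If voter $i$ gives the members of $W$ the ranks $r_1\le\dots\le r_k$, then her utility is
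$$u_i(W)=\sum_{\ell=1}^k\alpha_\ell\,w_{r_\ell}.$$
The rule selects a committee maximising $\sum_iu_i(W)$. Chamberlin–Courant is the case $\boldsymbol\alpha=(1,0,\dots,0)$. The $t$-Borda rule uses Borda scores and a vector of $t$ ones followed by zeros.

A voter with a weak order behaves like $m-1$ weighted approval voters, and this gives the main theorem.

**Theorem 5** (Peters 2018)**.** *For every OWA-based rule with non-increasing OWA vector, an optimal committee for a single-peaked profile of weak orders can be found in polynomial time.*

*Proof.* We have $r_\ell>r$ if and only if $\ell>|W\cap T_{i,r}|$. Hence
$$w_1\sum_{\ell=1}^k\alpha_\ell-u_i(W)=\sum_{\ell=1}^k\alpha_\ell\sum_{r=1}^{r_\ell-1}(w_r-w_{r+1})=\sum_{r=1}^{m-1}(w_r-w_{r+1})\sum_{\ell=|W\cap T_{i,r}|+1}^{k}\alpha_\ell .$$
Summing over $i$, we see that maximising total utility means minimising the loss (2) for the approval sets $T_{i,r}$ with weights $w_r-w_{r+1}\ge0$. These sets have an axis because the profile is single-peaked, so Theorem 4 applies. ∎

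The algorithm computes a single minimum cut. Its network has $k(m+1)+2$ vertices, however many voters there are.

## 5 Some Extensions

The proof of Theorem 5 does not depend on the remarks below. In them, OWA vectors are non-negative and non-increasing.

**Individual Weights.** Demands are created one voter at a time. Each voter may therefore have her own vectors $\mathbf w$ and $\boldsymbol\alpha$. This includes the generalised Thiele rules of Sornat et al. (2022).

**Circular Axes.** Suppose that the top-initial segments are arcs of a circle, as in Peters and Lackner (2020). Following Tucker (1971), fix a candidate and complement every segment that contains it. The resulting family has an axis. So Proposition 3 finds an order in which each original segment is an interval or the complement of one. The complement of $\{a+1,\dots,b\}$ contains $k+z_a-z_b$ committee members, so its demands are $z_a-z_b\ge t-k$. The rest of the proof is unchanged.

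**From Cuts Back to PAV.** One might hope to dispense with Theorem 1 as well. However, PAV on single-peaked profiles already encodes minimum cuts in undirected graphs.

Take a graph on $[k]$ with terminals $1$ and $k$, and let $C=[2k]$. Call a committee *proper* if it meets each of the $k$ sets $\{1\},\{3,4\},\dots,\{2k-3,2k-2\},\{2k\}$. Let $x_u=1$ if candidate $2u-1$ is elected, and $x_u=0$ otherwise. Proper committees then correspond to the cuts $\{u:x_u=1\}$ that separate the terminals.

For each edge $\{u,v\}$ with $d=v-u>0$, introduce $2d(d+1)$ voters approving $\{2u,\dots,2v-1\}$. A proper committee has $d+x_v-x_u$ members in this interval. Up to a constant, these voters therefore contribute
$$(2d+1)(x_v-x_u)-|x_v-x_u|.$$
Cancel the linear term by adding $2d+1$ voters approving $\{2u-1\}$ and $2d+1$ voters approving $\{2v\}$.

If there are $n_0$ voters so far, add $M=2kn_0+1$ voters approving each of the $k$ sets above. They contribute $Mk$ to a proper committee and at most $M(k-\frac12)$ to any other, while the earlier voters contribute at most $kn_0<M/2$. The PAV winners are thus proper, and they correspond exactly to the minimum cuts.

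## 6 Conclusions

On a single-peaked profile, committees are the finite cuts of a small network, and their losses under an OWA-based rule with non-increasing weights are the capacities of those cuts. The tractability of PAV, Chamberlin–Courant, and their relatives thus follows from two exchanges of summation and a count of arcs. It remains to be seen how this algorithm compares with integer programming solvers on real elections.

## References

Ahuja, R. K.; Hochbaum, D. S.; and Orlin, J. B. 2004. A cut-based algorithm for the nonlinear dual of the minimum cost network flow problem. *Algorithmica* 39:189–208.

Avramidis, D.; Lassota, A.; Schmidt-Kraepelin, U.; and Vetta, A. 2026. Computing Thiele rules on interval elections and their generalizations. arXiv:2605.03067.

Aziz, H.; Gaspers, S.; Gudmundsson, J.; Mackenzie, S.; Mattei, N.; and Walsh, T. 2015. Computational aspects of multi-winner approval voting. In *AAMAS*.

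Bartholdi, J. J.; Orlin, J. B.; and Ratliff, H. D. 1980. Cyclic scheduling via integer programs with circular ones. *Operations Research* 28(5).

Betzler, N.; Slinko, A.; and Uhlmann, J. 2013. On the computation of fully proportional representation. *Journal of Artificial Intelligence Research* 47.

Edmonds, J., and Karp, R. M. 1972. Theoretical improvements in algorithmic efficiency for network flow problems. *Journal of the ACM* 19(2).

Elkind, E., and Lackner, M. 2015. Structure in dichotomous preferences. In *IJCAI*.

Fulkerson, D. R., and Gross, O. A. 1965. Incidence matrices and interval graphs. *Pacific Journal of Mathematics* 15(3).

Ishikawa, H. 2003. Exact optimization for Markov random fields with convex priors. *IEEE Transactions on Pattern Analysis and Machine Intelligence* 25(10).

Manurangsi, P., and Sornat, K. 2026. Polynomial-time algorithm for Thiele voting rules with voter interval preferences. arXiv:2604.05953.

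McConnell, R. M. 2004. A certifying algorithm for the consecutive-ones property. In *SODA*.

McConnell, R. M., and de Montgolfier, F. 2005. Linear-time modular decomposition of directed graphs. *Discrete Applied Mathematics* 145(2).

Peters, D. 2018. Single-peakedness and total unimodularity: New polynomial-time algorithms for multi-winner elections. In *AAAI*. arXiv:1609.03537.

Peters, D., and Lackner, M. 2020. Preferences single-peaked on a circle. *Journal of Artificial Intelligence Research* 68.

Skowron, P.; Faliszewski, P.; and Lang, J. 2016. Finding a collective set of items: From proportional multirepresentation to group recommendation. *Artificial Intelligence* 241.

Sornat, K.; Vassilevska Williams, V.; and Xu, Y. 2022. Near-tight algorithms for the Chamberlin-Courant and Thiele voting rules. In *IJCAI*. arXiv:2212.14173.

Tucker, A. 1971. Matrix characterizations of circular-arc graphs. *Pacific Journal of Mathematics* 39(2).
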